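\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\sL}{\mathscr L}
\newcommand{\eps}{\varepsilon}

\title{On large local arcs over arbitrary finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform local arc is a family of disjoint $k$-sets of points of $\PG(2,q)$, any two of which together form an arc. For $k\ge2$ it has $O(q^{3/2})$ members. For fixed $k$ and $q=p^m$, we construct $k$-uniform local arcs of size at least $q^{3/2-\eps_p}$, where $\eps_p$ does not depend on $m$ and tends to $0$ as $p\to\infty$. A second construction is designed for small $p$. For all large $m$ it gives size at least $q^{1.4499}$ when $p=2$ and $q^{1.4483}$ when $p=3$. A rank argument shows that these two exponents are within $0.014$ of the limit for constructions of this kind. Taking $k=4$, we obtain optimal locally repairable codes of these lengths with minimum distance $6$ and locality $3$.
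\end{abstract}

\section{Introduction}\label{sec:intro}

A code has locality $r$ if each symbol of a codeword can be recovered from at most $r$ other symbols. Such locally repairable codes (LRCs) obey a Singleton-type bound, and it is a basic problem to decide how long a $q$-ary code attaining this bound can be. For linear codes with minimum distance $6$, locality $3$ and disjoint repair groups, Fang et al.\ \cite{FTFC} turned this into a question on point sets in the projective plane $\PG(2,q)$. That question led Ihringer and Zhou \cite{IZ} to the following notion.

Let $k\ge2$. A family $\cS$ of $k$-sets of points of $\PG(2,q)$ is a \emph{$k$-uniform local arc} if any two distinct members $S,S'$ satisfy
\begin{itemize}
\item $S\cap S'=\emptyset$, and
\item no line contains three points of $S\cup S'$.
\end{itemize}
A \emph{secant} of $S\in\cS$ is a line through two points of $S$. We write $L_k(q)$ for the largest possible size $|\cS|$. Throughout, $q=p^m$ with $p$ prime.

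Cutting a conic into pieces gives $L_k(q)\ge\lfloor(q+1)/k\rfloor$. The main theorem of \cite{IZ} states that, for fixed $k$,
\begin{equation}\label{eq:IZ}
L_k(q)\le\Bigl(\frac{\sqrt2}{k\sqrt{k-1}}+o(1)\Bigr)q^{3/2},
\end{equation}
and that $L_k(q)=\Omega(q^{d})$ for fixed $m$ and $p\to\infty$, with an exponent $1.1167\le d<1.25$ depending on $m$. The lower bound builds on the induced point--line matchings of Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ}. Pohoata \cite{Poh} later found larger matchings over certain prime fields. As recorded in \cite[Section~5]{IZ}, his method gives $L_k(p)=\Omega(p^{3/2-2/(r-1)})$ for each fixed prime $r\ge5$ and all primes $p\equiv\pm1\pmod r$. All of these lower bounds are stated for fixed $m$. In characteristic $2$, the published constructions that we know have size $O(q)$; see \cite{FTFC,XL}.

We obtain the following bounds, in which $m$ may be arbitrarily large compared with $p$.

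\begin{theorem}\label{thm:main}
Let $k\ge2$ be fixed and let $q=p^m$.
\begin{enumerate}[label=(\roman*)]
\item There are an absolute constant $C$ and a number $p_0=p_0(k)$ such that
\[
L_k(q)\ge q^{\frac32-C\sqrt{\log\log p/\log p}}
\]
for all primes $p\ge p_0$ and all $m\ge1$. Hence $L_k(q)=q^{3/2-o(1)}$ as $p\to\infty$, uniformly in $m$.
\item For every fixed prime $p$ we have $L_k(q)\ge q^{d_p-o(1)}$ as $m\to\infty$, where
\[
d_p=\begin{cases}
\log_2(1+\sqrt3)=1.4499\ldots, & p=2;\\
\log_3\zeta=1.4483\ldots, & p=3;\\
\log_{p^2}\bigl(1+\sqrt{p^5-2p^2+1}\bigr)>5/4, & p\ge5.
\end{cases}
\]
Here $\zeta=4.9095\ldots$ is the largest root of $z^3-5z^2-2z+12$.
\end{enumerate}
\end{theorem}

By part (i), the exponent $3/2$ in \eqref{eq:IZ} is the right one along every sequence of fields whose characteristic tends to infinity. Part (i) also applies in fixed characteristic: given $\eps>0$, every sufficiently large prime $p$ satisfies $L_k(q)\ge q^{3/2-\eps}$ for all its powers $q$. Part (ii) covers the remaining primes. In particular, $L_k(q)>q^{5/4}$ for every sufficiently large prime power $q$. We do not determine the exponent for fixed $p$, but we show that constructions like ours cannot reach $3/2$ there.

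By \cite[Theorem~6]{FTFC}, as quoted in \cite{IZ}, a $4$-uniform local arc of size $b\ge3$ yields a Singleton-optimal $[4b,3b-3,6]_q$ code with locality $3$ and disjoint repair groups. This gives the following application.

\begin{corollary}
For every sufficiently large prime power $q$ there is a Singleton-optimal $q$-ary LRC with minimum distance $6$, locality $3$, disjoint repair groups and length $n>q^{5/4}$. One can take $n\ge q^{1.4499}$ if $p=2$, $n\ge q^{1.4483}$ if $p=3$, and $n=q^{3/2-o(1)}$ as $p\to\infty$.
\end{corollary}

Several ingredients come from earlier work. Parabolas and their translates are used in \cite{HPVZ,IZ}, and comparing the first digit at which two objects differ goes back to Ruzsa \cite{Ruz}. The idea of excluding many incidences with a single linear form that takes a positive definite value is due to Pohoata \cite{Poh}, who used the trace of a totally real number field. The new point in part (i) is to apply about $m$ linear forms in succession, each of which tests one base-$B$ digit of many different coordinates. Part (ii) uses a self-affine rescaling like that of Logunov and Zakharov \cite{LZ} in the real plane. It also glues ordered configurations at several primes by adding their ranks, as Krachun \cite{Kra} did for square-difference-free sets.

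Section~\ref{sec:upper} contains the upper bound for constructions of our type. In Section~\ref{sec:cons} we give the two constructions, which prove part (i) and the case $p\ge5$ of part (ii). The primes $2$ and $3$ are treated in Section~\ref{sec:small}. Section~\ref{sec:end} discusses what remains open.

\section{Upper bounds}\label{sec:upper}

For large $m$, the first coordinates of our points and the slopes of our secants will lie in an $\F_p$-subspace of $\F_q$ of dimension at most $(m+1)/2$. For such local arcs and fixed $p$, the bound \eqref{eq:IZ} can be improved by a power of $q$. The proof is an application of the rank method of Croot, Lev and Pach \cite{CLP}. Put $F(z)=1+z+\dots+z^{p-1}$.

\begin{theorem}\label{thm:upper}
Let $X,A\subseteq\F_q$ be $\F_p$-subspaces of dimension at most $n$. Let $\cS$ be a $k$-uniform local arc whose points lie in $X\times\F_q$ and whose secants have equations $y=ax+b$ with $a\in A$. Then, for $0<z\le1$,
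\[
|\cS|\le2\bigl(z^{1-p}F(z^2)\bigr)^mF(z)^n .
\]
\end{theorem}

\begin{proof}
For each $S\in\cS$ choose a secant $y=a_Sx+b_S$ and a point $(x_S,y_S)\in S$ on it. Let $\phi_1,\dots,\phi_m$ be coordinate functions of $\F_q$ over $\F_p$, and put
\[
\Phi(x,y,a,b)=\prod_{c=1}^m\bigl(1-\phi_c(y-b-ax)^{p-1}\bigr).
\]
This is the indicator function of $y=ax+b$. Hence $\bigl(\Phi(x_{S'},y_{S'},a_S,b_S)\bigr)_{S,S'}$ is the identity matrix.

Regard $\Phi$ as a polynomial in the $\F_p$-coordinates of $x\in X$, $a\in A$ and $y,b\in\F_q$, with all exponents reduced to be at most $p-1$. Give weight $1$ to the coordinates of $x,a$ and weight $2$ to those of $y,b$. Every monomial of $\Phi$ has weight at most $2(p-1)m$. So its $(x,y)$-part or its $(a,b)$-part has weight at most $(p-1)m$. There are at most $z^{-(p-1)m}F(z^2)^mF(z)^n$ such parts of either kind. Grouping the monomials by a part of small weight writes the matrix as a sum of at most twice this number of matrices of rank at most one.
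\end{proof}

For fixed $p$ and $n=m/2+o(m)$ we obtain $|\cS|\le q^{u_p+o(1)}$, where
\begin{equation}\label{eq:up}
u_p=\min_{0<z\le1}\log_p\Bigl(z^{1-p}F(z^2)\sqrt{F(z)}\Bigr).
\end{equation}
At $z=1$ the expression in brackets equals $p^{3/2}$ and has logarithmic derivative $(p-1)/4>0$. Thus $u_p<3/2$.

\section{Constructions}\label{sec:cons}

For a commutative ring $R$, let $H(R)$ be the Heisenberg group, that is, $R^3$ with the product
\[
(x,y,a)(x',y',a')=(x+x',\ y+y'+ax',\ a+a').
\]
We call $w=(x,y,a)$ a \emph{flag}. Its point is $(x,y)$, and its line is the line of slope $a$ through that point. For $w'=(x',y',a')$ put
\[
\Delta(w,w')=y'-y-a(x'-x).
\]
This is the middle coordinate of $w^{-1}w'$. It depends only on the line of $w$ and the point of $w'$, and it vanishes exactly when these are incident. For $v=(\xi,\eta,\alpha)$ and $v'=(\xi',\eta',\alpha')$, direct expansion gives
\begin{equation}\label{eq:prod}
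\Delta(wv,w'v')=\Delta(w,w')+(a'-a)\xi'-\alpha(x'-x)+\Delta(v,v').
\end{equation}
In particular, $\Delta(wv,wv')=\Delta(v,v')$. For $T\subseteq R$ let
\[
\Gamma(T)=\{(\tau,\tau^2,\tau+\sigma):\tau,\sigma\in T\}.
\]

\begin{lemma}\label{le:flags}
Let $T\subseteq\F_q$ with $|T|=k$, and let $w_\omega\in H(\F_q)$ for $\omega\in\Omega$. Suppose that $\Delta(w_\omega\gamma,w_{\omega'}\gamma')\ne0$ for all $\omega\ne\omega'$ and all $\gamma,\gamma'\in\Gamma(T)$. Then $L_k(q)\ge|\Omega|$.
\end{lemma}

\begin{proof}
For $w_\omega=(x,y,a)$ let $S_\omega=\{(x+\tau,y+a\tau+\tau^2):\tau\in T\}$. These are the points of the flags in $w_\omega\Gamma(T)$. They lie on a parabola, so no three are collinear. The secant through the points with parameters $\tau\ne\sigma$ is the line of $w_\omega(\tau,\tau^2,\tau+\sigma)$. By hypothesis, no secant of $S_\omega$ meets $S_{\omega'}$ when $\omega'\ne\omega$. Since $k\ge2$, the two sets are therefore disjoint. Their union has no collinear triple, since two points of such a triple would belong to the same set.
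\end{proof}

\subsection{Constructions for $p$ large}

Our flags will be products $w_0w_1\cdots w_{J-1}$, where the factor $w_c$ encodes a vector of small integers. Suppose that two products first differ in the factor $w_c$. The earlier factors cancel in $\Delta$, however large they are. A linear form $\phi_c$ then sends $\Delta$ to a multiple of the squared distance between the two vectors, up to a small error. The next definition lists what this requires.

\begin{definition}\label{de:digit}
Let $J,K,M$ be positive integers. A \emph{digit system} in $\F_q$ consists of
\begin{itemize}
\item a finite set $I$, partitioned into nonempty \emph{levels} $I_0,\dots,I_J$ with $I_J=\{*\}$;
\item elements $g_\mu,h_\mu\in\F_q$ for $\mu\in I$, with $g_*=h_*\ne0$;
\item linearly independent $\F_p$-linear forms $\phi_0,\dots,\phi_{J-1}\colon\F_q\to\F_p$.
\end{itemize}
For each $c<J$ we require integers $E_{\mu\nu}$, depending on $c$ and indexed by $\mu,\nu\in I_c\cup\dots\cup I_J$, such that
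\begin{enumerate}[label=(\alph*)]
\item $\phi_c(g_\mu h_\nu)$ is the residue of $K+E_{\mu\nu}$ if $\mu=\nu\in I_c$, and of $E_{\mu\nu}$ otherwise;
\item $M\Sigma_1+M^2\Sigma_2\le K/8$, where $\Sigma_1$ is the sum of $|E_{\mu\nu}|$ over the pairs with exactly one of $\mu,\nu$ in $I_c$, and $\Sigma_2$ is the sum over all other pairs;
\item $2|I_c|M^2K\le p$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:digit}
If $\F_q$ has a digit system with $M\ge k$, then
\[
L_k(q)\ge\frac{q}{2k^2}\,M^{|I|-1}\Bigl(\frac K{2p}\Bigr)^J .
\]
\end{lemma}

\begin{proof}
Let $T=\{0,g_*,\dots,(k-1)g_*\}$. It has $k$ elements because $k\le M<p$. At least $q(K/2p)^J$ elements $z\in\F_q$ have the property that every $\phi_c(z)$ is the residue of an integer in $[0,K/2)$. Among them, choose greedily a set $Z$ with
\[
|Z|\ge\frac q{2k^2}\Bigl(\frac K{2p}\Bigr)^J
\]
such that no two distinct elements of $Z$ differ by $lg_*^2$ for an integer $l$ with $|l|<k^2$.

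Choose $e_0,\dots,e_{J-1}\in\F_q$ with $\phi_c(e_c)=1$ and $\phi_c(e_{c'})=0$ for $c'\ne c$. For $u\in\{0,\dots,M-1\}^{I\setminus\{*\}}$ and $z\in Z$ define
\begin{align*}
w_c(u)&=\Bigl(\sum_{\mu\in I_c}u_\mu g_\mu,\ \ Ke_c\sum_{\mu\in I_c}u_\mu^2,\ \ 2\sum_{\mu\in I_c}u_\mu h_\mu\Bigr),\\
w(u,z)&=w_0(u)\,w_1(u)\cdots w_{J-1}(u)\,(0,z,0).
\end{align*}
Take $(u,z)\ne(u',z')$, and let $\gamma=(\tau,\tau^2,\tau+\sigma)$ and $\gamma'=(\tau',\tau'^2,\tau'+\sigma')$ belong to $\Gamma(T)$. By Lemma~\ref{le:flags}, it is enough to prove that
\[
D:=\Delta\bigl(w(u,z)\gamma,\ w(u',z')\gamma'\bigr)\ne0.
\]

\noindent\emph{Equal digits.} If $u=u'$, then \eqref{eq:prod} gives $D=z'-z+(\tau'-\tau)(\tau'-\sigma)$. This is nonzero by the choice of $Z$.

\medskip
\noindent\emph{Cancelling the common factors.} Now suppose that $u\ne u'$, and let $I_c$ be the first level on which they differ. Put
\[
\delta_\mu=u'_\mu-u_\mu\quad(\mu\in I_c),\qquad s=\sum_{\mu\in I_c}\delta_\mu^2 .
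\]
Then $1\le s\le|I_c|M^2$ and $|\delta_\mu|\le\min(M,s)$. By left invariance, $D=\Delta(w_c(u)v,w_c(u')v')$, where
\[
v=(\xi,\eta,\alpha)=w_{c+1}(u)\cdots w_{J-1}(u)\,(0,z,0)\,\gamma
\]
and $v'$ is defined in the same way from $u',z',\gamma'$. With $\mu,\nu$ running over $I_{c+1}\cup\dots\cup I_J$, we have
\[
\xi=\sum_\mu\xi_\mu g_\mu,\qquad \alpha=\sum_\nu\alpha_\nu h_\nu,\qquad
\eta\equiv z+\sum_{\mu,\nu}\eta_{\mu\nu}g_\mu h_\nu\pmod{\ker\phi_c}
\]
for integers $0\le\xi_\mu<M$, $0\le\alpha_\nu<2M$ and $0\le\eta_{\mu\nu}<2M^2$. Indeed, by the group law we may take $\eta_{\mu\nu}=\xi_\mu\alpha_\nu$ if $\nu$ lies in an earlier level than $\mu$, $\eta_{**}=\xi_*^2$, and $\eta_{\mu\nu}=0$ otherwise. The same holds for $v'$.

\medskip
\noindent\emph{Applying $\phi_c$.} Expand $D$ by \eqref{eq:prod} and use (a). The first term contributes to $\phi_c(D)$ the residue of
\[
K\sum_{\mu\in I_c}\bigl(u_\mu'^2-u_\mu^2-2u_\mu\delta_\mu\bigr)-2\sum_{\mu,\nu\in I_c}\delta_\mu u_\nu E_{\mu\nu}
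=Ks-2\sum_{\mu,\nu\in I_c}\delta_\mu u_\nu E_{\mu\nu}.
\]
The two middle terms form an integer combination of the $g_\mu h_\nu$ with exactly one index in $I_c$, with coefficients of absolute value at most $2Ms$. Modulo $\ker\phi_c$, the last term is $z'-z$ plus an integer combination of the $g_\mu h_\nu$ with both indices in later levels, with coefficients of absolute value at most $4M^2$. Therefore $\phi_c(D)$ is the residue of an integer $Ks+\vartheta$, where by (b)
\[
|\vartheta|<\frac K2+2Ms\,\Sigma_1+4M^2\Sigma_2\le\frac K2+\frac{Ks}2\le Ks .
\]
By (c) we have $0<Ks+\vartheta<2Ks\le p$. Hence $\phi_c(D)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $p$ be large in terms of $k$, and put
\[
\eps=\sqrt{\log\log p/\log p},\qquad\rho=\lceil1/\eps\rceil .
\]
All implied constants in this proof are absolute. We have $(\log p)^\rho=p^{O(\eps)}$, and $p^{1/\rho}$ grows faster than any power of $\log p$. The latter fact ensures that $M\ge k$ in both cases below, and that $2k^2\le p^\eps$. By Lemma~\ref{le:digit} it suffices to find a digit system with
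\begin{equation}\label{eq:goal}
M^{|I|-1}\ge q^{1/2-O(\eps)},\qquad (K/2p)^J\ge q^{-O(\eps)} .
\end{equation}

\textbf{Case I: $m>\log p$.} Write $\F_q=\F_p(\theta)$, and let $\phi_c$ be the coefficient of $\theta^c$ in the basis $1,\theta,\dots,\theta^{m-1}$. Put
\[
n=\Bigl\lfloor\frac{m-1}2\Bigr\rfloor,\quad J=2n,\quad B=\bigl\lfloor p^{1/(2\rho+2)}\bigr\rfloor,\quad K=B^{2\rho},\quad M=\Bigl\lfloor\frac B{144\rho^3}\Bigr\rfloor .
\]
Note that $\rho\le\eps\log p<\eps m$, so $\rho\le n$. Let
\[
I=\{(i,j):0\le i,j\le n,\ |i-j|\le\rho\}.
\]
For $\mu=(i,j)\in I$ set
\[
|\mu|=i+j,\qquad g_\mu=B^{\rho+i-j}\theta^i,\qquad h_\mu=B^{\rho+j-i}\theta^j ,
\]
and let $I_c=\{\mu\in I:|\mu|=c\}$. Then $*=(n,n)$ and $g_*=h_*=B^\rho\theta^n\ne0$.

Fix $c<J$, and let $\mu=(i,j)$ and $\nu=(i',j')$ satisfy $|\mu|,|\nu|\ge c$. We have
\[
g_\mu h_\nu=B^{2\rho+2(i+j')-|\mu|-|\nu|}\,\theta^{i+j'},\qquad i+j'\le m-1 .
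\]
Thus $\phi_c(g_\mu h_\nu)=0$ unless $i+j'=c$. If $i+j'=c$, it is the residue of the integer
\[
K\,B^{-(|\mu|-c)-(|\nu|-c)} .
\]
For $\mu,\nu\in I_c$, the equation $i+j'=c$ holds exactly when $\mu=\nu$. So (a) holds with $E_{\mu\nu}=0$ if both indices lie in $I_c$, with $|E_{\mu\nu}|\le K/B$ if exactly one does, and with $|E_{\mu\nu}|\le K/B^2$ if neither does.

If $i+j'=c$, then $c\le|\mu|\le2i+\rho$ and $c\le|\nu|\le2(c-i)+\rho$, so $|2i-c|\le\rho$. Hence at most $(\rho+1)(2\rho+1)^2\le18\rho^3$ of the $E_{\mu\nu}$ are nonzero, and
\[
M\Sigma_1+M^2\Sigma_2\le18\rho^3KM/B\le K/8 .
\]
This is (b). Condition (c) holds because $|I_c|\le\rho+1$ and $2(\rho+1)M^2K\le B^2K\le p$.

Finally,
\[
|I|-1=(n+1)(2\rho+1)-\rho(\rho+1)-1\ge2\rho(n+1)-\rho^2\ge(1-\eps)\rho m .
\]
Moreover
\[
M^\rho\ge\frac{p^{\rho/(2\rho+2)}}{(576\rho^3)^{\rho}}\ge p^{1/2-O(\eps)},\qquad
\frac K{2p}\ge\frac{p^{-1/(\rho+1)}}{2\cdot4^\rho}\ge p^{-O(\eps)} .
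\]
As $J<m$, this proves \eqref{eq:goal}.

\medskip
\textbf{Case II: $m\le\log p$.} Here one linear form suffices, so we take $J=1$. Choose a basis $\theta_1=1,\theta_2,\dots,\theta_m$ of $\F_q$ over $\F_p$, and let $\phi_0$ be the coefficient of $\theta_1$. Let $\beta_1,\dots,\beta_m$ be the dual basis for the nondegenerate form $(x,y)\mapsto\phi_0(xy)$. Then $\beta_1=1$. Put
\[
B=\bigl\lfloor p^{1/(\rho+2)}\bigr\rfloor,\qquad K=\lfloor p/B\rfloor,\qquad M=\Bigl\lfloor\frac{\sqrt B}{8m\rho}\Bigr\rfloor .
\]
Let $I_0=\{1,\dots,\rho\}\times\{1,\dots,m\}$ and
\[
g_{(i,j)}=B^i\theta_j,\qquad h_{(i,j)}=\lfloor p/B^{i+1}\rfloor\beta_j,\qquad g_*=h_*=1 .
\]

The value $\phi_0(g_{(i,j)}h_{(i',j')})$ is zero for $j\ne j'$. For $j=j'$ it is the residue of an integer $N\ge0$ with
\[
pB^{i-i'-1}-B^i<N\le pB^{i-i'-1}.
\]
Since $B^i\le p/B^2$, the number $N$ is within $p/B^2$ of a multiple of $p$ if $i>i'$, of $K$ if $i=i'$, and of $0$ if $i<i'$. The values involving $*$ are $0$, $1$, $B^i$ or $\lfloor p/B^{i+1}\rfloor$, and none of these exceeds $p/B^2$. So (a) holds with all $|E_{\mu\nu}|\le p/B^2\le2K/B$.

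There are at most $4m^2\rho^2$ pairs $(\mu,\nu)$, which gives (b). Also $2m\rho M^2K\le BK\le p$, which is (c). Lastly $|I|-1=m\rho$, and
\[
M^\rho\ge\frac{p^{\rho/(2\rho+4)}}{(32m\rho)^{\rho}}\ge p^{1/2-O(\eps)},\qquad\frac K{2p}\ge\frac1{4B}\ge p^{-O(\eps)} .
\]
Thus \eqref{eq:goal} holds in this case too. The last assertion of part (i) now follows from \eqref{eq:IZ}.
\end{proof}

\subsection{Constructions for $p$ fixed}

For fixed $p$ we first solve an easier problem, in which incidences are forbidden in one direction only and the coordinates are power series.

\begin{definition}
A sequence $C_1,\dots,C_h$ of nonempty subsets of $H(R)$ is a \emph{chain} of length $h$ if $\Delta(w,w')\ne0$ whenever $w\in C_\alpha$, $w'\in C_\beta$ and $\alpha<\beta$.
\end{definition}

Let $r=p^e$ and $\cO=\F_r[[t]]$. For $i,j\ge0$, the set
\[
H_{i,j}=t^i\cO\times t^{i+j}\cO\times t^j\cO
\]
is a subgroup of finite index in $H(\cO)$. We call its left cosets \emph{cells} of \emph{type} $(i,j)$ and \emph{depth} $i+j$. The following three operations send cells to cells and chains to chains.
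\begin{itemize}
\item Left translations preserve types and preserve $\Delta$.
\item The isomorphism $D_{i,j}\colon H(\cO)\to H_{i,j}$, $(x,y,a)\mapsto(t^ix,t^{i+j}y,t^ja)$, adds $(i,j)$ to the type and multiplies $\Delta$ by $t^{i+j}$.
\item The automorphism $\iota(x,y,a)=(a,ax-y,x)$ changes type $(i,j)$ into $(j,i)$. It satisfies $\Delta(\iota w,\iota w')=\Delta(w',w)$, so the order of a chain has to be reversed.
\end{itemize}
For $\emptyset\ne G\subseteq\F_r$ and $n\ge1$, let $\ell_G(n)$ be the greatest length of a chain of cells of depth $n$ contained in
\[
U_G=\{(x,y,a)\in H(\cO): x\bmod t\in G\}.
\]
The cells may have different types. The set $U_G$ contains a cell of type $(n,0)$, and the cells of a chain are distinct, so $1\le\ell_G(n)<\infty$. We abbreviate $\ell_{\{0\}}$ to $\ell_1$ and $\ell_{\F_r}$ to $\ell_r$.

To pass from chains to local arcs we use many copies of $\cO$ at once. They will be completions of one function field.

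\begin{lemma}\label{le:curve}
For every $N\ge2$ there is a function field with full constant field $\F_p$ that has a place $P_0$ of degree $1$ and $N$ further places $P_1,\dots,P_N$ of degree $e$.
\end{lemma}

\begin{proof}
Let $\pi\ne s$ be a monic irreducible polynomial of degree $e$ in $\F_p[s]$. Adjoin to $\F_p(s)$ a root of
\[
\prod_{i=1}^N(Y-s^i)+s\pi^E,
\]
where $E$ is large. This polynomial in $Y$ is Eisenstein at $s$. So it is irreducible, and the place $P_0$ above $s$ is totally ramified and has degree $1$. In particular the constant field is $\F_p$. For large $E$, Hensel's lemma gives $N$ distinct roots in the $\pi$-adic completion of $\F_p(s)$, one near each $s^i$. Hence $\pi$ splits into $N$ places of degree $e$.
\end{proof}

We need two standard facts about a function field of genus $g$ with full constant field $\F_p$; see \cite[Theorem~1.5.17 and Corollary~5.2.10]{Sti}. First, the Riemann--Roch space $\sL(A)$ has dimension $\deg A+1-g$ whenever $\deg A\ge2g-1$. Second, there is a place of degree $m$ for every sufficiently large $m$.

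\begin{theorem}\label{thm:global}
Fix $k\ge2$ and $r=p^e$. Suppose that $\ell_r(n)=\Omega(\lambda^n)$ for some $\lambda>1$. Then $L_k(q)\ge q^{\log_r\lambda-o(1)}$ as $q=p^m\to\infty$.
\end{theorem}

\begin{proof}
Fix $N\ge2$ and a function field as in Lemma~\ref{le:curve}, of genus $g$. For large $m$, let $n$ be the largest integer for which
\[
d=Nen+2g+k
\]
satisfies $2d<m$. Then $2n=m/(Ne)-O(1)$. Implied constants may depend on everything except $m$.

\medskip
\noindent\emph{A chain of type $(n,n)$.} A longest chain of depth $n$ has a subchain of $l\ge\ell_r(n)/(n+1)$ cells of a single type $(i,j)$. Applying $\iota$ gives a chain of $l$ cells of type $(j,i)$. Replace each cell $wH_{i,j}$ of the first chain by the image of the second chain under $v\mapsto wD_{i,j}(v)$. We obtain a chain $C_1,\dots,C_h$ of cells of type $(n,n)$ with
\[
h=l^2=\Omega(\lambda^{2n}/n^2).
\]

\noindent\emph{Prescribing a cell at each place.} Let $R$ be the ring of functions with no pole outside $P_0$. For $1\le i\le N$, completion at $P_i$ gives an embedding $\kappa_i\colon R\to\cO$, which we apply to flags coordinatewise. By the Riemann--Roch theorem, the maps
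\[
\sL(dP_0)\to(\cO/t^n\cO)^N,\qquad\sL(2dP_0)\to(\cO/t^{2n}\cO)^N
\]
induced by $\kappa_1,\dots,\kappa_N$ are surjective, and the first has a kernel of dimension $g+k+1$. Let $T$ be a $k$-subset of this kernel. The subgroup
\[
\Lambda=\sL(dP_0)\times\sL(2dP_0)\times\sL(dP_0)
\]
of $H(R)$ contains $\Gamma(T)$, and $\kappa_i(\Gamma(T))\subseteq H_{n,n}$ for each $i$.

A cell $(x_0,y_0,a_0)H_{n,n}$ is defined by the congruences
\[
x\equiv x_0,\quad a\equiv a_0\pmod{t^n},\qquad y\equiv y_0+a_0(x-x_0)\pmod{t^{2n}} .
\]
Given $\omega\in\{1,\dots,h\}^N$, we may therefore choose first $x$ and $a$, and then $y$, to get a flag $w_\omega\in\Lambda$ with $\kappa_i(w_\omega)\in C_{\omega_i}$ for all $i$. Then also $\kappa_i(w_\omega\gamma)\in C_{\omega_i}$ for every $\gamma\in\Gamma(T)$.

\medskip
\noindent\emph{Removing the order.} By the pigeonhole principle, there is a set $W\subseteq\{1,\dots,h\}^N$ of size at least $h^{N-1}/N$ on which $\omega_1+\dots+\omega_N$ is constant. For any distinct $\omega,\omega'\in W$ there is an index $i$ with $\omega_i<\omega'_i$. The chain property at $P_i$ then shows that
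\[
0\ne\Delta(w_\omega\gamma,w_{\omega'}\gamma')\in\sL(2dP_0)\qquad\text{for all }\gamma,\gamma'\in\Gamma(T).
\]

\noindent\emph{Reduction to $\F_q$.} Let $Q$ be a place of degree $m$. Reduction at $Q$ is a ring homomorphism $R\to\F_q$. It is injective on $\sL(2dP_0)$, because $2dP_0-Q$ has negative degree. So the reductions of $T$ and of the flags $w_\omega$, $\omega\in W$, satisfy the hypothesis of Lemma~\ref{le:flags}. Hence
\[
\log L_k(q)\ge(N-1)\log h-\log N\ge\Bigl(1-\frac1N\Bigr)\frac me\log\lambda-O(\log m).
\]
Thus $\liminf_{m\to\infty}\log_qL_k(q)\ge(1-1/N)\log_r\lambda$. Since $N$ was arbitrary, the theorem follows.
\end{proof}

It remains to find long chains. A \emph{$G$-star} is a left translate in $H(\F_r)$ of $G\times\{0\}\times\{0\}$ or of $\{0\}\times\{0\}\times G$. Its flags have a common line in the first case and a common point in the second.

\begin{lemma}\label{le:stars}
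Let $F_1,\dots,F_h$ be a chain of subsets of $G\times\F_r^2$ in which each $F_\alpha$ is a $G_\alpha$-star. Then
\[
\ell_G(n+1)\ge\sum_{\alpha=1}^h\ell_{G_\alpha}(n).
\]
In particular, $\ell_1(n+1)\ge r\,\ell_r(n)$.
\end{lemma}

\begin{proof}
Under reduction modulo $t$, the preimage of $G_\alpha\times\{0\}\times\{0\}$ is $D_{0,1}(U_{G_\alpha})$, and that of $\{0\}\times\{0\}\times G_\alpha$ is $\iota D_{0,1}(U_{G_\alpha})$. So the preimage of $F_\alpha$ contains a chain of $\ell_{G_\alpha}(n)$ cells of depth $n+1$. Concatenate these chains in order. The result is a chain, since $\Delta(w,w')$ is nonzero modulo $t$ when $w$ lies over an earlier star than $w'$. For the last assertion, use the stars $\{0\}\times\{c\}\times\F_r$ with $c\in\F_r$, in any order.
\end{proof}

\begin{lemma}\label{le:rec}
If $H(\F_r)$ contains a chain of $h\ge2$ single flags, then $\ell_r(n)=\Omega(\lambda^n)$ with $\lambda=1+\sqrt{1+r(h-2)}$.
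\end{lemma}

\begin{proof}
The chain condition involves neither the point of the first flag nor the line of the last. So we may replace the first flag by all $r$ flags with the same line, and the last by all $r$ flags with the same point. Both sets are $\F_r$-stars. Lemma~\ref{le:stars} gives
\[
\ell_r(n+2)\ge2\ell_r(n+1)+(h-2)\ell_1(n+1)\ge2\ell_r(n+1)+r(h-2)\ell_r(n).
\]
As $\lambda^2=2\lambda+r(h-2)$, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) for $p\ge5$]
Take $r=p^2$ and the affine points of the Hermitian curve with their tangents, that is, the $p^3$ flags $(x,y,x^p)$ with $y+y^p=x^{p+1}$. For two of these flags, $\Delta=\Delta(w,w')$ satisfies $\Delta+\Delta^p=(x'-x)^{p+1}$. So $\Delta=0$ forces $x=x'$, and then $y=y'$. The flags therefore form a chain in any order. Apply Lemma~\ref{le:rec} with $h=p^3$, and then Theorem~\ref{thm:global}. The inequality $d_p>5/4$ holds because $p^5-2p^2+1>(p^{5/2}-1)^2$.
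\end{proof}

\section{Small Primes}\label{sec:small}

We complete the proof of Theorem~\ref{thm:main}(ii) with explicit chains for $r=p\in\{2,3\}$. A flag $(x,y,a)$ is written $xya$.

For $p=2$, the flags $000$, $011$, $110$ form a chain, as all three relevant values of $\Delta$ equal $1$. Lemma~\ref{le:rec} applies with $r=2$ and $h=3$, and gives $\lambda=1+\sqrt3$. Theorem~\ref{thm:global} now yields the exponent $d_2$.

For $p=3$ we also use $\ell_2=\ell_{\{0,1\}}$. Every $2$-subset of $\F_3$ is a translate of $\{0,1\}$, so any two flags with a common point or a common line form a $\{0,1\}$-star. Each column of the next table, read downwards, is a chain of stars in $G\times\F_3^2$. To verify this, one checks that no line of a star contains a point of a star below it.

\begin{center}
\begin{tabular}{c|l|l}
 & $G=\{0,1\}$ & $G=\F_3$\\ \hline
$F_1$ & $000,\ 100$ & $000,\ 100,\ 200$\\
$F_2$ & $012$ & $022,\ 112$\\
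$F_3$ & $110,\ 111$ & $211$\\
$F_4$ & $021,\ 022$ & $010$\\
$F_5$ & $120,\ 121,\ 122$ & $121,\ 122$\\
$F_6$ & & $220,\ 221,\ 222$
\end{tabular}
\end{center}

By Lemma~\ref{le:stars} we have, coordinatewise,
\[
\begin{pmatrix}\ell_1(n+1)\\ \ell_2(n+1)\\ \ell_3(n+1)\end{pmatrix}
\ge
\begin{pmatrix}0&0&3\\1&3&1\\2&2&2\end{pmatrix}
\begin{pmatrix}\ell_1(n)\\ \ell_2(n)\\ \ell_3(n)\end{pmatrix}.
\]
The matrix is nonnegative and irreducible, with characteristic polynomial $z^3-5z^2-2z+12$. By the Perron--Frobenius theorem it has a positive eigenvector for $\zeta$. Comparison with a small multiple of this vector gives $\ell_3(n)=\Omega(\zeta^n)$, and Theorem~\ref{thm:global} yields the exponent $d_3$. This finishes the proof of Theorem~\ref{thm:main}.\qed

\medskip
The local arcs of Theorem~\ref{thm:global} satisfy the hypothesis of Theorem~\ref{thm:upper}, where $X=A$ is the reduction of $\sL(dP_0)$ and has dimension at most $(m+1)/2$. Taking $z=0.8$ for $p=2$ and $z=0.85$ for $p=3$ in \eqref{eq:up} shows that little room is left for such local arcs.

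\begin{center}
\begin{tabular}{c|c|c}
$p$ & construction & limit from Theorem~\ref{thm:upper}\\ \hline
$2$ & $d_2>1.4499$ & $u_2<1.4597$\\
$3$ & $d_3>1.4483$ & $u_3<1.4619$
\end{tabular}
\end{center}

\section{Concluding Remarks}\label{sec:end}

The main question left open is whether $L_k(p^m)=p^{(3/2-o(1))m}$ for fixed $p$ and $k$. By Theorem~\ref{thm:upper}, a positive answer needs local arcs whose first coordinates and slopes are not confined to subspaces of dimension about $m/2$. A negative answer cannot come from a bound on induced point--line matchings alone, because the Hermitian curve gives such a matching of size $q^{3/2}$ whenever $q$ is a square.

We have not optimized $d_p$ for $p\ge5$, and for large $p$ it is superseded by Theorem~\ref{thm:main}(i). For a given prime, Lemma~\ref{le:stars} and Theorem~\ref{thm:global} turn any system of chains of stars over $\F_p$ into an exponent. A computer search for $p=5$ and $p=7$ would be a natural next step.

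\end{document}
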